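\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\def\RR{\mathbb{R}}
\def\Lap{\Delta}
\providecommand{\abs}[1]{\lvert #1 \rvert}
\providecommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divg}{div}

\title[A short proof of scattering]{A short proof of scattering for the
massless wave equation with exponential nonlinearity in 2 space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Sack's large data scattering theorem for
  $u_{tt}-\Lap u+u(e^{u^2}-1-u^2)=0$ in the plane. After one change of
  variables on each time slice, the conformal energy bounds a Dirichlet
  integral, and the nonlinearity becomes subcritical for the
  Trudinger--Moser inequality at late times. The argument needs no
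  symmetry and gives the rate of convergence $1/t$.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the large time behaviour of real-valued smooth
solutions of
\begin{equation}
  u_{tt}-\Lap u+N(u)=0 \ \text{ on } \RR\times\RR^2,
  \qquad N(u):=u\,(e^{u^2}-1-u^2),
  \label{eq:nlw}
\end{equation}
with Cauchy data
\begin{equation}
  (u,u_t)\vert_{t=0}=(u_0,u_1)\in C_c^\infty(\RR^2)\times C_c^\infty(\RR^2).
  \label{eq:data}
\end{equation}
The conserved energy is the integral of the density
\begin{equation*}
  \mathcal{E}:=\tfrac12\bigl(u_t^2+\abs{\nabla u}^2\bigr)+F(u),
  \qquad
  F(u):=\tfrac12\bigl(e^{u^2}-1-u^2-\tfrac12u^4\bigr)\geq0,
\end{equation*}
where $F'=N$. The growth of $N$ is critical with respect to the
Trudinger--Moser inequality \cite{Trudinger,Moser}. This states that there
is an absolute constant $C$ such that, for every disc $B_R=B_R(0)\subset\RR^2$
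and all $K>0$, $0<\alpha\leq4\pi$,
\begin{equation}
  \int_{B_R}e^{\alpha W^2/K}\,dy\leq CR^2
  \quad\text{if } W\in C_c^\infty(B_R)
  \text{ and } \int_{B_R}\abs{\nabla W}^2\,dy\leq K.
  \label{eq:TM}
\end{equation}
The inequality fails for $\alpha>4\pi$. Energy conservation alone therefore
controls $\norm{N(u)}_{L^2}$ only below a threshold.

For the related nonlinearity $ue^{u^2}$, global solutions were obtained by
Nakamura and Ozawa \cite{NO} for small data, by Ibrahim, Majdoub and
Masmoudi \cite{IMM} up to the threshold energy, and by Struwe
\cite{Struwe} for all smooth data. Ibrahim, Majdoub, Masmoudi and Nakanishi
\cite{IMMN} proved scattering up to the threshold for the Klein--Gordon
equation with nonlinear term $N$. For \eqref{eq:nlw}, Sack
\cite[Theorem~1.1]{Sack} showed that solutions with radial data
\eqref{eq:data} of any size scatter. His proof passes to conformally
inverted coordinates, adapts Struwe's analysis near the tip of a light cone
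to control $N(u)$ inside a hyperboloid, and treats the remaining region by
radial decay. The symmetry assumption was later removed by Sack and Struwe
\cite{SS}.\footnote{We did not have the text of \cite{SS} at hand, so our
comparison of methods refers to \cite{Sack}. We claim no priority for the
non-radial statement.}

We give a direct proof of the following statement, which contains Sack's
theorem. As in \cite{Sack}, it concerns a given solution on $\RR\times\RR^2$.

\begin{thm}\label{thm:main}
  Let $u$ be a smooth solution of \eqref{eq:nlw}, \eqref{eq:data}, radial
  or not. Then there are $(v_0,v_1)\in\dot H^1(\RR^2)\times L^2(\RR^2)$ and
  a constant $C$, depending on $u$, such that the solution $v$ of
  $v_{tt}-\Lap v=0$ with $(v,v_t)\vert_{t=0}=(v_0,v_1)$ satisfies
  \begin{equation*}
    \norm{(u(t)-v(t),\,u_t(t)-v_t(t))}_{\dot H^1\times L^2}
    \leq\frac{C}{1+t}\qquad\text{for all } t\geq0.
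  \end{equation*}
\end{thm}

Here $\dot H^1$ is the completion of $C_c^\infty$ in the norm
$\norm{\nabla\,\cdot\,}_{L^2}$. Since $u$ solves a linear wave equation
with the smooth potential $e^{u^2}-1-u^2$, it has finite speed of
propagation. In particular $t\mapsto N(u(t))$ is continuous with values in
$L^2$. We begin with the usual reduction to a bound on $N(u)$ in
$L^1_tL^2_x$, which is also the starting point of \cite{Sack}.

\begin{lemma}\label{lem:duhamel}
  If $\int_0^\infty\norm{N(u(\tau))}_{L^2}\,d\tau<\infty$, there is a free
  wave $v$ with data in $\dot H^1\times L^2$ such that
  \begin{equation*}
    \norm{(u(t)-v(t),\,u_t(t)-v_t(t))}_{\dot H^1\times L^2}
    \leq\int_t^\infty\norm{N(u(\tau))}_{L^2}\,d\tau
    \qquad\text{for all } t\geq 0.
  \end{equation*}
\end{lemma}
\begin{proof}
  The free propagator $S(t)$ is a unitary group on $\dot H^1\times L^2$.
  Hence
  \begin{equation*}
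    (v_0,v_1):=(u_0,u_1)-\int_0^\infty S(-\tau)\bigl(0,N(u(\tau))\bigr)\,d\tau
  \end{equation*}
  is well defined in this space. By Duhamel's formula,
  \begin{equation*}
    (u,u_t)(t)-S(t)(v_0,v_1)
    =\int_t^\infty S(t-\tau)\bigl(0,N(u(\tau))\bigr)\,d\tau ,
  \end{equation*}
  and the claim follows by taking norms.
\end{proof}

The idea of the proof is as follows. Shift time so that $u$ is supported
in $\{\abs x\leq t-1\}$, and put $\rho=(t^2-\abs x^2)^{1/2}$. At each fixed
time, the conformal energy bounds the Dirichlet integral of $U=\rho u$ with
respect to the variable $y=x/\rho$. On the support of $u$ we have
$u^2\leq U^2/t$. So, however large the data are, the exponent $u^2$
eventually falls below the threshold in \eqref{eq:TM}.

The ingredients have a long history. The conformal multiplier is due to
Morawetz \cite{Morawetz}. It was applied to nonlinear waves by Strauss
\cite{Strauss} and, in the plane, by Glassey and Pecher \cite{GP}. Ginibre
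and Velo \cite{GV} derive decay from its expression as a sum of squares.
Lemma~\ref{lem:conformal} below is this classical identity. Wei and Yang
\cite{WY}, who treat power nonlinearities, combine it with logarithmic
Sobolev inequalities, applied separately near the light cone and away from
it. The variable $y$ is the standard coordinate on the hyperboloids
$\rho=\mathrm{const}$, although we use it on flat slices.

The function $U$ and the sign condition \eqref{eq:sign} below already occur
in \cite{Sack}. There, however, the factor $\rho^{-2}$ in the exponent is
bounded by a constant, and Struwe's estimates are then needed to integrate
$e^{4U^2}$. What we add is the fixed-time bound of
Lemma~\ref{lem:dirichlet} and the use of the smallness of $\rho^{-2}$ in
the exponent. Together they replace the conformal inversion, the flux and
non-concentration estimates, and the division of space-time into regions.
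As in \cite{Sack}, a mass term or a cubic term is not allowed, since either
would violate \eqref{eq:sign}.

Section~\ref{sec:large} contains the proof. The only nonlinear-analysis
tool we quote is \eqref{eq:TM}, with $\alpha=3$. For radial data, the case
treated in \cite{Sack}, even this is a consequence of the Cauchy--Schwarz
inequality, as we recall in Section~\ref{sec:radial}.

\section{Scattering for large data}\label{sec:large}

\subsection{Conformal energy}
Choose $a>1$ such that the data vanish for $\abs x\geq a-1$, and translate
time so that they are given at $t=a$. Then
\begin{equation}
  \supp u(t,\cdot)\subset\{\abs x\leq t-1\}\qquad\text{for } t\geq a.
  \label{eq:support}
\end{equation}
We use polar coordinates $(r,\theta)$ for $x$. All integrations by parts
below are justified by \eqref{eq:support}, and we repeatedly use
\begin{equation}
  \int x\cdot\nabla g\,dx=-2\int g\,dx
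  \qquad\text{for } g\in C_c^\infty(\RR^2).
  \label{eq:ibp}
\end{equation}
The conformal energy is
\begin{equation*}
  Q(t):=\int\Bigl((t^2+r^2)\,\mathcal{E}+2tr\,u_ru_t+t\,uu_t-\tfrac12u^2\Bigr)dx .
\end{equation*}

\begin{lemma}\label{lem:conformal}
  Let $A:=tu_t+ru_r+u$ and $L:=tu_r+ru_t$. Then for all $t\geq a$
  \begin{equation*}
    \int\Bigl(A^2+L^2+\frac{t^2}{r^2}\,u_\theta^2\Bigr)dx\leq2Q(a).
  \end{equation*}
\end{lemma}
\begin{proof}
  Equation \eqref{eq:nlw} gives
  \begin{align*}
    \frac{d}{dt}\int(t^2+r^2)\,\mathcal{E}\,dx
      &=2t\int\mathcal{E}\,dx-2\int ru_ru_t\,dx,\\
    \frac{d}{dt}\int ru_ru_t\,dx
      &=\int\bigl(2F(u)-u_t^2\bigr)\,dx,\\
    \frac{d}{dt}\int uu_t\,dx
      &=\int\bigl(u_t^2-\abs{\nabla u}^2-uN(u)\bigr)\,dx .
  \end{align*}
  The first identity follows from
  $\partial_t\mathcal{E}=\divg(u_t\nabla u)$. For the second, apply
  \eqref{eq:ibp} to $F(u)$ and $u_t^2$, and note that
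  $\int\Lap u\;x\cdot\nabla u\,dx
  =-\int(\abs{\nabla u}^2+\frac12x\cdot\nabla\abs{\nabla u}^2)\,dx=0$.
  When we insert the three identities into $Q'$, the quadratic terms
  cancel and
  \begin{equation*}
    Q'(t)=-t\int\bigl(uN(u)-6F(u)\bigr)\,dx .
  \end{equation*}
  Since
  \begin{equation}
    uN(u)-6F(u)=\sum_{k\geq3}\frac{k-3}{k!}\,u^{2k}\geq0,
    \label{eq:sign}
  \end{equation}
  we have $Q(t)\leq Q(a)$. Next,
  \begin{equation*}
    A^2+L^2=(t^2+r^2)(u_t^2+u_r^2)+4tr\,u_ru_t+2t\,uu_t+x\cdot\nabla(u^2)+u^2 ,
  \end{equation*}
  so \eqref{eq:ibp} yields
  \begin{equation*}
    2Q(t)=\int\Bigl(A^2+L^2+(t^2+r^2)\bigl(r^{-2}u_\theta^2+2F(u)\bigr)\Bigr)dx .
  \end{equation*}
  As $F\geq0$, the lemma follows.
\end{proof}

\subsection{A change of variables on the time slices}
Fix $t\geq a$. For $\abs x<t$ define
\begin{equation*}
  \rho:=\sqrt{t^2-r^2},\qquad y:=\frac{x}{\rho},\qquad U(y):=\rho\,u(t,x).
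\end{equation*}
The map $x\mapsto y$ is a diffeomorphism of $B_t$ onto $\RR^2$, with
inverse $x=ty/\sqrt{1+\abs y^2}$. It preserves the angle $\theta$, and for
$s:=\abs y=r/\rho$ we compute
\begin{equation}
  \frac{ds}{dr}=\frac{t^2}{\rho^3},\qquad
  dy=s\,ds\,d\theta=\frac{t^2}{\rho^4}\,dx .
  \label{eq:jacobian}
\end{equation}
By \eqref{eq:support},
\begin{equation}
  \rho^2=(t-r)(t+r)\geq t\qquad\text{on } \supp u(t,\cdot).
  \label{eq:rho}
\end{equation}
On this set $s<\sqrt t$, and therefore $U\in C_c^\infty(B_{\sqrt t})$.

\begin{lemma}\label{lem:dirichlet}
  For all $t\geq a$ we have $\int\abs{\nabla_yU}^2\,dy\leq4Q(a)$.
\end{lemma}
\begin{proof}
  Since $\rho\,\partial_r(\rho u)=\rho^2u_r-ru=tL-rA$, the chain rule gives
  \begin{equation*}
    U_s=\frac{\rho^3}{t^2}\,\partial_r(\rho u)
       =\frac{\rho^2}{t}\Bigl(L-\frac rt\,A\Bigr),
    \qquad
    \frac{U_\theta}{s}=\frac{\rho^2}{r}\,u_\theta .
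  \end{equation*}
  By \eqref{eq:jacobian} the powers of $\rho$ cancel, and
  \begin{equation*}
    \int\abs{\nabla_yU}^2\,dy
    =\int_{B_t}\Bigl(\bigl(L-\tfrac rt\,A\bigr)^2
      +\frac{t^2}{r^2}\,u_\theta^2\Bigr)dx .
  \end{equation*}
  On $B_t$ we have $(L-\frac rtA)^2\leq2(A^2+L^2)$. Now apply
  Lemma~\ref{lem:conformal}.
\end{proof}

\subsection{Decay of the nonlinearity}
Set $K:=\max\{4Q(a),a\}$.

\begin{lemma}\label{lem:decay}
  There is an absolute constant $C$ such that
  \begin{equation*}
    \norm{N(u(t))}_{L^2}\leq CK^{5/2}\,t^{-2}\qquad\text{for all } t\geq K.
  \end{equation*}
\end{lemma}
\begin{proof}
  The exponential series shows that $\abs{N(u)}\leq\abs u^5e^{u^2}$.
  Substituting $u=U/\rho$ and using \eqref{eq:jacobian} and
  \eqref{eq:rho}, we obtain
  \begin{equation*}
    \int N(u)^2\,dx
    \leq\int\frac{U^{10}}{t^2\rho^{6}}\,e^{2U^2/\rho^2}\,dy
    \leq t^{-5}\int_{B_{\sqrt t}}U^{10}e^{2U^2/t}\,dy .
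  \end{equation*}
  Since $U^{10}\leq5!\,K^5e^{U^2/K}$ and $t\geq K$, the last integrand is
  at most $5!\,K^5e^{3U^2/K}$. By Lemma~\ref{lem:dirichlet} we may apply
  \eqref{eq:TM} with $W=U$, $\alpha=3$ and $R=\sqrt t$. This gives
  \begin{equation*}
    \int N(u)^2\,dx\leq 5!\,K^5\,t^{-5}\int_{B_{\sqrt t}}e^{3U^2/K}\,dy
    \leq CK^5\,t^{-4}. \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  On the compact interval $[a,K]$ the continuous function
  $\norm{N(u(t))}_{L^2}$ is bounded. Undoing the time translation, we
  conclude from Lemma~\ref{lem:decay} that
  $\norm{N(u(t))}_{L^2}\leq C(1+t)^{-2}$ for all $t\geq0$, with $C$
  depending on $u$. The theorem now follows from Lemma~\ref{lem:duhamel}.
\end{proof}

\subsection{The case of radial data}\label{sec:radial}
If the data are radial, so is $u(t,\cdot)$ by uniqueness of smooth
solutions, and hence so is $U$. In this case \eqref{eq:TM} need not be
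quoted. For $0<s<R=\sqrt t$, the Cauchy--Schwarz inequality and
Lemma~\ref{lem:dirichlet} give
\begin{equation*}
  U(s)^2\leq\int_s^RU'(\sigma)^2\,\sigma\,d\sigma\int_s^R\frac{d\sigma}{\sigma}
  \leq\frac{K}{2\pi}\log\frac Rs .
\end{equation*}
Thus $e^{3U^2/K}\leq R/s$, and $\int_{B_R}e^{3U^2/K}\,dy\leq2\pi R^2$. This
is the only instance of \eqref{eq:TM} used above.

\end{document}
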